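# A short proof of the Kim–Mimica Green function estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp two-sided Green function estimates of Kim and Mimica for subordinate Brownian motions in bounded $C^{1,1}$ open sets, including geometric stable processes. The proof uses neither a Harnack inequality nor a boundary Harnack principle. The curvature of the boundary is handled by one application of Fubini's theorem. The upper bound follows by applying one elementary lemma twice.

## 1. Introduction

Let $W$ be a Brownian motion in $\mathbb R^d$, $d\ge1$, with generator $\Delta$. Let $S$ be an independent subordinator with Laplace exponent $\phi$, and put $X_t=W_{S_t}$. We use the following assumptions from [KM14].

- **(A-1)** $\phi$ is a complete Bernstein function.
- **(A-2)** The Lévy measure of $S$ is infinite.
- **(A-3)** There are $\sigma,\lambda_0>0$ and $\delta\in(0,1]$ such that $\phi'(a\lambda)\le\sigma a^{-\delta}\phi'(\lambda)$ for $a\ge1$, $\lambda\ge\lambda_0$.
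- **(A-4)** If $d\le2$, there are $\sigma_0,\delta_0>0$ such that $\phi'(a\lambda)\ge\sigma_0a^{-\delta_0}\phi'(\lambda)$ for $a\ge1$, $\lambda\ge\lambda_0$. If $d=2$, then $\delta_0<2$. If $d=1$, then $\delta>\frac12$ and $\frac12<\delta_0<2\delta-\frac12$.

An open set $D$ is $C^{1,1}$ with characteristics $(R,\Lambda)$ if each $Q\in\partial D$ is the origin of an orthonormal coordinate system in which
$$D\cap B(0,R)=\{(\tilde y,y_d)\in B(0,R):y_d>\psi(\tilde y)\}.$$
Here $\psi(0)=0$, $\nabla\psi(0)=0$, $|\nabla\psi|\le\Lambda$, and $\nabla\psi$ is $\Lambda$-Lipschitz. For $d=1$, we mean a union of intervals whose lengths and mutual distances are at least $R$. Connectedness is not assumed. Write $\delta_D(x)=\operatorname{dist}(x,D^c)$, and let $G_D$ be the Green function of $X$ in $D$.

**Theorem.** *Suppose that $X$ is transient and (A-1)–(A-4) hold. Let $D$ be a bounded $C^{1,1}$ open set with characteristics $(R,\Lambda)$. Then, for distinct $x,y\in D$ and $r=|x-y|$,*
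$$G_D(x,y)\asymp\left(1\wedge\frac{\phi(r^{-2})}{\sqrt{\phi(\delta_D(x)^{-2})\,\phi(\delta_D(y)^{-2})}}\right)\frac{\phi'(r^{-2})}{r^{d+2}\,\phi(r^{-2})^2}.$$
*The comparison constants depend only on $d,\phi,R,\Lambda$ and $\operatorname{diam}D$.*

This is the main result, Theorem 1.2, of Kim and Mimica [KM14]. They also assume a lower scaling condition (A-5) on $\phi$ when $d\ge2$ and $\delta\le\frac12$. We do not need it.

### Previous work

The stable case is due to Kulczycki [Ku] and to Chen and Song [CS]. Kim, Song and Vondraček [KSV] treated exponents comparable to a regularly varying function of index in $(0,1)$. They introduced the barrier $V(\delta_D)$, where $V$ is the renewal function of the ladder height process.

The proof in [KM14] starts from the Harnack inequality and the Green function estimates for balls in [KM12]. It then establishes Poisson kernel estimates, a uniform boundary Harnack principle, and Green function estimates in Lipschitz domains. A long computation with the barrier identifies the decay rate. Disconnected sets need a separate argument.

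Later work generalized these ingredients.

- Bogdan, Grzywny and Ryznar [BGR] obtained barriers and sharp exit time estimates for unimodal Lévy processes, under a Harnack-type condition on $V'$.
- Grzywny and Kwaśnicki [GK] estimated the Green functions of the whole space and of half-spaces. For the latter they used the boundary Harnack inequality of [BKK]. They noted that this method extends to $C^{1,1}$ sets once the decay rate is known.
- Cho, Kang and Kim [CKK] proved Green function estimates in bounded $C^{1,1}$ sets for a wide class of unimodal processes, without transience or (A-5). They adapt the argument of [KM14], using the boundary Harnack principle and gradient estimates for harmonic functions.
- Grube and Ros-Oton [GR] recently obtained boundary decay without Harnack inequalities for symbols comparable to $|\xi|^{2s}$. This class excludes slowly varying symbols.

To my knowledge, every previous proof covering the full theorem goes through a boundary Harnack principle.

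### What is new

The contribution is the proof, which makes two main simplifications.

1. **The barrier estimate (Lemma 3).** We integrate the curvature error in the normal direction before estimating it. Monotonicity and subadditivity of $V$ then suffice. No bound on $V'$ and no case analysis is needed.
2. **The upper bound (Lemma 5).** One lemma turns a bound on $G_D$ into a bound with an additional boundary factor. Applying it twice replaces the Harnack inequality, the boundary Harnack principle, the Lipschitz domain theory and the treatment of disconnected sets.

We use no result of [KM12], [KM14] or the later papers above. Even the whole-space kernel estimates are proved here. The only inputs are the classical facts in Section 2.

Several ideas are borrowed. The barrier, and the use of jumps into a cone to absorb its error, come from [KSV] and [KM14]. The lower bound is the usual one-jump argument; compare [GK, Theorem 1.3]. Gaining one boundary factor at a time is familiar from the stable case [Ku, CS, CKS].

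## 2. Notation and classical tools

Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the parameters listed in the theorem. Put $M=1+2\operatorname{diam}D$. Since $\phi'$ is positive and continuous, (A-3) and (A-4) hold for all $\lambda\ge M^{-2}$ after changing $\sigma$ and $\sigma_0$.

Define
$$v(r)=\phi(r^{-2})^{-1/2},\qquad J(r)=r^{-d-2}\phi'(r^{-2}).$$
Radial integrals will be evaluated with the identity
$$r^{d-1}J(r)\,v(r)^3=v'(r).\tag{1}$$
The function $v$ is increasing, and $v(0):=v(0+)=0$ by (A-2). Concavity of $\phi$ gives $\phi(a\lambda)\le a\phi(\lambda)$ for $a\ge 1$, and $\lambda\phi'(\lambda)\le\phi(\lambda)$. Integrating (A-3) gives $\phi(\lambda)\lesssim\lambda^{1-\delta/2}$ for $\lambda\ge1$. Therefore
$$v(ar)\le a\,v(r)\ \ (a\ge1),\qquad J(r)\le\frac1{r^dv(r)^2},\qquad \frac r{v(r)}\lesssim r^{\delta/2}\ \ (r\le1).\tag{2}$$

**Subordination.** By (A-3), $S$ has no drift. By (A-1) and (A-2), its Lévy measure and its potential measure have decreasing densities $\mu$ and $u$ [SSV, Chapters 6 and 7]:
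$$\phi(\lambda)=\int_0^\infty(1-e^{-\lambda t})\mu(t)\,dt,\qquad \frac1{\phi(\lambda)}=\int_0^\infty e^{-\lambda t}u(t)\,dt.$$
Let $p_t(r)=(4\pi t)^{-d/2}e^{-r^2/(4t)}$. The Lévy density and the whole-space Green function of $X$ have the decreasing radial profiles
$$j(r)=\int_0^\infty p_t(r)\mu(t)\,dt,\qquad G(r)=\int_0^\infty p_t(r)u(t)\,dt.$$

**Killed processes.** Let $U$ be a bounded open set and $\tau_U$ its exit time. The Green function $G_U$, extended by zero outside $U\times U$, is symmetric, increases with $U$, and is at most $G(|x-y|)$. For $x\in U$ we have $\int G_U(x,y)\,dy=\mathbb E_x\tau_U<\infty$. The strong Markov property gives
$$G_D(x,y)=\mathbb E_xG_D(X_{\tau_U},y)\qquad(x\in U\subset D,\ y\in D\setminus\overline U).\tag{3}$$
For $f\ge0$ vanishing on $\overline U$, the Ikeda–Watanabe formula [IW] states that
$$\mathbb E_xf(X_{\tau_U})=\int_UG_U(x,y)\int f(y+z)\,j(|z|)\,dz\,dy.\tag{4}$$
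Write $\Delta_zf(y)=f(y+z)+f(y-z)-2f(y)$. For $f\in C_c^\infty(\mathbb R^d)$, Dynkin's formula states that
$$\mathbb E_xf(X_{\tau_U})-f(x)=\mathbb E_x\int_0^{\tau_U}Lf(X_t)\,dt,\qquad Lf(y)=\frac12\int\Delta_zf(y)\,j(|z|)\,dz.\tag{5}$$

**The half-line.** Let $Z$ be one coordinate of $X$. It is a symmetric Lévy process, and it has a transition density because $S_t>0$ a.s. for $t>0$. Let $V$ be the renewal function of its ascending ladder height process, with $V=0$ on $(-\infty,0]$. We use three facts.

- The function $V$ is increasing and subadditive. Also $V(r)\asymp1/\kappa(1/r)$ for all $r>0$, where $\kappa$ is the Laplace exponent of the ladder height process [Be, Section III.1].
- With the usual normalization, $\log\kappa(\lambda)=\frac1\pi\int_0^\infty\frac{\log\phi(\lambda^2\theta^2)}{1+\theta^2}\,d\theta$ [Fr, Corollary 9.7].
- The function $V$ is harmonic for $Z$ on $(0,\infty)$ [Si, Theorem 2]. That is, $V(a)=\mathbb E_aV(Z_{\tau_I})$ for every open interval $I\ni a$ with compact closure in $(0,\infty)$.

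Concavity gives $|\log\phi(\lambda^2\theta^2)-\log\phi(\lambda^2)|\le2|\log\theta|$, so $\kappa(\lambda)\asymp\phi(\lambda^2)^{1/2}$. Hence
$$0\le V(a+t)-V(a)\le V(t)\asymp v(t)\qquad(a\in\mathbb R,\ t>0).\tag{6}$$

## 3. Estimates in the whole space

The kernel bounds in the next lemma are due to [KM12]. We give a direct proof.

**Lemma 1.** *We have $J(2r)\asymp J(r)$ for all $r>0$. For $0<r\le s\le M$,*
$$j(r)\asymp J(r),\qquad G(r)\lesssim J(r)v(r)^4,\qquad J(s)v(s)^4\lesssim J(r)v(r)^4.$$

*Proof.* Let $m$ be $\mu$ or $u$, and put $F(\lambda)=\int_0^\infty te^{-\lambda t}m(t)\,dt$. Then $F$ is $\phi'$ or $\phi'/\phi^2$, respectively. Accordingly, $K(r):=r^{-d-2}F(r^{-2})$ is $J(r)$ or $J(r)v(r)^4$.

The function $F$ decreases. Since $m$ decreases,
$$\lambda^2F(\lambda)=\int_0^\infty te^{-t}m(t/\lambda)\,dt$$
increases in $\lambda$ and is $\gtrsim m(1/\lambda)$. Thus $K(2r)\asymp K(r)$ and $m(t)\lesssim t^{-2}F(1/t)$.

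*Scaling.* We claim that for some $\gamma<1+d/2$,
$$F(\lambda)\lesssim a^\gamma F(a\lambda)\qquad(a\ge1,\ \lambda\ge M^{-2}).\tag{7}$$
For $d\ge3$, take $\gamma=2$. For $d\le2$, (A-4) allows us to choose $\gamma$ with $\max(\delta_0,2-\delta)<\gamma<1+d/2$. It also gives
$$q:=a^\gamma\phi'(a\lambda)/\phi'(\lambda)\gtrsim1,$$
which is (7) for $F=\phi'$. For $1\le t\le a$, the ratio $\phi'(t\lambda)/\phi'(\lambda)$ is $\lesssim t^{-\delta}$ by (A-3), and $\lesssim qt^{-\gamma}$ by (A-4). Taking the geometric mean and using $\gamma+\delta>2$, we obtain
$$\phi(a\lambda)\lesssim\phi(\lambda)+\sqrt q\,\lambda\phi'(\lambda)\int_1^\infty t^{-(\gamma+\delta)/2}\,dt\lesssim\sqrt q\,\phi(\lambda).$$
Squaring gives (7) for $F=\phi'/\phi^2$.

By (7), $K(s)\lesssim K(r)$ for $r\le s\le M$. This proves the last assertion, and shows that $K(r)\gtrsim1$.

*Upper bounds.* Split $\int_0^\infty p_t(r)m(t)\,dt$ at $r^2$ and $M^2$.

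- For $t\le r^2$, we have $p_t(r)\lesssim r^{-d-2}te^{-t/r^2}$. This part is therefore $\lesssim K(r)$.
- For $r^2\le t\le M^2$, (7) gives $p_t(r)m(t)\lesssim t^{-d/2-2}(t/r^2)^\gamma F(r^{-2})$. This part is $\lesssim K(r)$ because $\gamma<1+d/2$.
- The rest is at most $\int_1^\infty t^{-d/2}m(t)\,dt$. This constant is finite, because $\mu$ is a Lévy density and, for $m=u$, because $X$ is transient. Hence it is $\lesssim K(r)$.

*Lower bound for $j$.* By (A-3), we can fix $A\ge1$, independent of $r$, such that
$$\int_0^{r^2/A}t\mu(t)\,dt\le e\,\phi'(Ar^{-2})\le\tfrac12\phi'(r^{-2}).$$
For $t\ge r^2/A$, we have $p_t(r)\gtrsim r^{-d-2}te^{-t/r^2}$. Thus
$$j(r)\gtrsim r^{-d-2}\int_{r^2/A}^\infty te^{-t/r^2}\mu(t)\,dt\ge\tfrac12J(r).\qquad\square$$

The next lemma is the standard test function estimate; compare [Pr] and [BGR].

**Lemma 2.** *Let $U$ be bounded and open, and let $x\in U$. Let $\nu$ be either the measure $j(|z|)\,dz$ or the measure $\mathbb P_x(X_{\tau_U}-x\in dz)/\mathbb E_x\tau_U$. Then, for all $s>0$,*
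$$\nu(|z|\ge s)\lesssim\frac1{v(s)^2},\qquad\int_{|z|\ge s}v(|z|)\,\nu(dz)\lesssim\frac1{v(s)}.$$

*Proof.* Since $\mathbb E_0|W_t|^2=2dt$,
$$\int\Big(1\wedge\frac{|z|^2}{s^2}\Big)j(|z|)\,dz\le2d\int_0^\infty\Big(1\wedge\frac t{s^2}\Big)\mu(t)\,dt\lesssim\phi(s^{-2}).$$
This proves the first bound for the first measure.

Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $f=\chi((\cdot-x)/s)$, the same display gives $|Lf|\lesssim v(s)^{-2}$. By (5),
$$\mathbb P_x(|X_{\tau_U}-x|\ge s)\le1-\mathbb E_xf(X_{\tau_U})\lesssim v(s)^{-2}\,\mathbb E_x\tau_U.$$
Finally, for either measure,
$$\int_{|z|\ge s}v(|z|)\,\nu(dz)=v(s)\,\nu(|z|\ge s)+\int_s^\infty v'(t)\,\nu(|z|\ge t)\,dt\lesssim\frac1{v(s)}.\qquad\square$$

**Extension of Dynkin's formula.** Suppose that $f$ is continuous and that, for some $C$,
$$|f|\le C(1+v(|\cdot|)),\qquad|\Delta_zf(y)|\le C|z|^2\quad\text{for $|z|\le1$ and $y$ in a neighbourhood of $\overline U$}.\tag{8}$$
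Then $Lf$ is bounded and continuous on $U$, and (5) holds. To see this, apply (5) to $\chi(\cdot/k)(f*\eta_k)$, where $\eta_k$ is a standard mollifier. For large $k$ these functions satisfy (8) uniformly, and they converge pointwise to $f$. Lemma 2 justifies dominated convergence on both sides.

Lemma 2 and this extension use neither transience nor (A-4), so they also apply to $Z$.

## 4. The barrier and the mean exit time

Let $\rho(x)=\operatorname{dist}(x,D^c)-\operatorname{dist}(x,D)$ be the signed distance, which is $1$-Lipschitz. Put $R_0=\min(1,R/2,1/\Lambda)$. If $|\rho(y)|<R_0/2$, there is a unit vector $n=n_y$ such that
$$|\rho(y+z)-\rho(y)-n\cdot z|\le|z|^2/R_0\qquad(z\in\mathbb R^d).\tag{9}$$

Indeed, let $Q$ be a boundary point nearest to $y$, and let $n$ be the inner normal at $Q$. Then $y=Q+\rho(y)n$. Since $|\psi(\tilde y)|\le\Lambda|\tilde y|^2/2$,
$$B(Q+R_0n,R_0)\subset D\subset B(Q-R_0n,R_0)^c.$$
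For $d=1$ these inclusions are immediate. The signed distance increases with the set, so
$$R_0-|(R_0-\rho(y))n-z|\le\rho(y+z)\le|(R_0+\rho(y))n+z|-R_0.$$
Now (9) follows from the inequality $|bn\pm z|\le b\pm n\cdot z+|z|^2/(2b)$, valid for $b>0$.

**Lemma 3.** *Let $h=V\circ\rho$. For every open set $U\subset\{0<\rho<R_0/4\}$ and every $x\in U$,*
$$|\mathbb E_xh(X_{\tau_U})-h(x)|\lesssim\mathbb E_x\tau_U.$$

*Proof.* Let $\eta$ be a smooth probability density supported in $(0,\varepsilon)$, and put $w(a)=\int V(a+t)\eta(t)\,dt$. Then $w$ is smooth, increasing, and harmonic for $Z$ on $(0,\infty)$. By (6),
$$w(a+t)-w(a)\le V(t)\quad(t>0),\qquad0\le w-V\le V(\varepsilon).$$
Dynkin's formula on intervals shrinking to $a>0$ shows that the generator of $Z$ annihilates $w$ at $a$. For any unit vector $n$, the Lévy measure of $Z$ is the image of $j(|z|)\,dz$ under $z\mapsto n\cdot z$. Therefore
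$$\int\big[w(a+n\cdot z)+w(a-n\cdot z)-2w(a)\big]j(|z|)\,dz=0\qquad(a>0).\tag{10}$$

The function $f=w\circ\rho$ is bounded and, by (9), satisfies (8). It converges uniformly to $h$ as $\varepsilon\to0$. By (5), it suffices to prove that $|Lf|\lesssim1$ on $U$, uniformly in $\varepsilon$.

Fix $y\in U$, and put $a=\rho(y)$ and $n=n_y$. Subtracting (10) gives
$$|Lf(y)|\le\int\mathcal E(z)\,j(|z|)\,dz,\qquad\mathcal E(z)=|w(\rho(y+z))-w(a+n\cdot z)|.$$
Since $\mathcal E(z)\le V(2|z|)$, the region $|z|>1$ contributes $\lesssim1$ by Lemma 2.

Let $s\le1$ and $b=s^2/R_0$. For $|z|\le s$, (9) and the monotonicity of $w$ give
$$\mathcal E(z)\le\int_{-b}^bw'(a+n\cdot z+\theta)\,d\theta.$$
Enclose the ball $\{|z|\le s\}$ in a cube with one axis parallel to $n$, and integrate first in $t=n\cdot z$:
$$\int_{|z|\le s}\mathcal E(z)\,dz\le(2s)^{d-1}\int_{-b}^b\int_{-s}^sw'(a+t+\theta)\,dt\,d\theta\le(2s)^{d-1}\,2b\,V(2s)\lesssim s^{d+1}v(s).$$
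By Lemma 1 and (2), it follows that
$$\int_{s/2<|z|\le s}\mathcal E(z)\,j(|z|)\,dz\lesssim J(s)\,s^{d+1}v(s)\le\frac s{v(s)}\lesssim s^{\delta/2}.$$
Summing over $s=1,\frac12,\frac14,\dots$ completes the proof. $\square$

**Lemma 4.** *There is $r_0>0$, depending only on the parameters in the theorem, such that for $x\in D$ and $0<r\le r_0$,*
$$\mathbb E_x\tau_{D\cap B(x,r)}\asymp v(r)\,v(\delta_D(x)\wedge r).$$

*Proof.* Assume $r\le R_0/16$. Put $U=D\cap B(x,r)$, $\tau=\tau_U$ and $T=\mathbb E_x\tau$.

Suppose first that $\delta_D(x)\ge r$. Then $|X_\tau-x|\ge r$, so Lemma 2 gives $T\gtrsim v(r)^2$. Lemma 1 and (1) give
$$T\le\int_{|z|<r}G(|z|)\,dz\lesssim\int_0^rv(s)v'(s)\,ds\le v(r)^2.$$

Now suppose that $\delta_D(x)<r$. Then $U\subset\{0<\rho<2r\}$. We show that $H:=\mathbb E_xh(X_\tau)$ is comparable to $T/v(r)$.

If $h(X_\tau)\ne0$, then $X_\tau\in D\setminus U$. In that case $|X_\tau-x|\ge r$, and hence $\rho(X_\tau)\le2|X_\tau-x|$. Lemma 2 gives $H\lesssim T/v(r)$.

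For the reverse bound, let $y\in U$ and consider jumps $z$ with
$$3r<|z|<R_0/4,\qquad n_y\cdot z>|z|/2.$$
For these, $y+z\notin\overline U$, and $\rho(y+z)\ge|z|/4$ by (9). Apply (4) to $h\mathbf 1_{\overline U^c}$. By Lemma 1 and (1),
$$H\gtrsim T\int_{3r}^{R_0/4}v(s)J(s)s^{d-1}\,ds=T\Big(\frac1{v(3r)}-\frac1{v(R_0/4)}\Big).$$
Since $v(0+)=0$, we conclude that $H\asymp T/v(r)$ for all sufficiently small $r$, uniformly in $x$.

Lemma 3 now gives $|H-h(x)|\lesssim T\asymp v(r)H$. If $r_0$ is small enough, then $|H-h(x)|\le H/2$. Hence
$$v(\delta_D(x))\asymp h(x)\asymp H\asymp T/v(r).\qquad\square$$

## 5. Proof of the theorem

Fix $\varepsilon_0=\min(1/4,\,r_0/\operatorname{diam}D)$. For distinct $x,y\in D$, write
$$r=|x-y|,\qquad U_x=D\cap B(x,\varepsilon_0r),\qquad T_x=\mathbb E_x\tau_{U_x},$$
and define $U_y$ and $T_y$ in the same way. By Lemma 4 and (2),
$$T_x\asymp v(r)\,v(\delta_D(x)\wedge r),\qquad T_y\asymp v(r)\,v(\delta_D(y)\wedge r).\tag{11}$$
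We prove that
$$G_D(x,y)\asymp J(r)\,T_x\,T_y.\tag{12}$$

### The lower bound

By (3), the inequality $G_D\ge G_{U_y}$, and (4),
$$G_D(x,y)\ge\int_{U_x}\int_{U_y}G_{U_x}(x,\xi)\,j(|\xi-\zeta|)\,G_{U_y}(\zeta,y)\,d\zeta\,d\xi\ge j(2r)\,T_xT_y\gtrsim J(r)\,T_xT_y.$$

### The upper bound

**Lemma 5.** *Let $k\in\{3,4\}$, $y\in D$ and $A>0$. Suppose that*
$$G_D(z,y)\le A\,J(|z-y|)\,v(|z-y|)^k\qquad\text{for all }z\in D\setminus\{y\}.$$
*Then, for all $x\in D\setminus\{y\}$,*
$$G_D(x,y)\lesssim A\,J(r)\,v(r)^{k-2}\,T_x.$$

*Proof.* Put $Y=X_{\tau_{U_x}}$ and $B=B(y,r/2)$. By (3),
$$G_D(x,y)=\mathbb E_x[G_D(Y,y);\,Y\in D\setminus B]+\mathbb E_x[G_D(Y,y);\,Y\in B].$$

For $r/2\le s\le M$, we have $J(s)v(s)^k\lesssim J(r)v(r)^k$. This follows from Lemma 1 for $k=4$, and then for $k=3$ because $v$ increases. Also, $Y\in D$ implies $|Y-x|\ge\varepsilon_0r$. By Lemma 2, the first term is therefore
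$$\lesssim A\,J(r)v(r)^k\,\mathbb P_x(Y\in D)\lesssim A\,J(r)v(r)^{k-2}\,T_x.$$

The distance from $U_x$ to $B$ is at least $r/4$. By (4) and (1), the second term is at most
$$T_x\,j(r/4)\int_BG_D(z,y)\,dz\lesssim A\,T_x\,J(r)\int_0^rv(s)^{k-3}v'(s)\,ds\le A\,J(r)v(r)^{k-2}\,T_x.\qquad\square$$

Since $G_D\le G$, Lemma 1 shows that the hypothesis of Lemma 5 holds with $k=4$ and a constant $A$. Thus, for all distinct $x,y\in D$,
$$G_D(x,y)\lesssim J(r)\,v(r)^2\,T_x.\tag{13}$$
By (11), the right side is $\lesssim v(\delta_D(x))J(r)v(r)^3$. Since $G_D$ is symmetric, it follows that
$$G_D(z,y)\lesssim v(\delta_D(y))\,J(|z-y|)\,v(|z-y|)^3\qquad(z\in D\setminus\{y\}).$$
Apply Lemma 5 again, now with $k=3$ and $A$ a constant multiple of $v(\delta_D(y))$. This gives
$$G_D(x,y)\lesssim J(r)\,v(r)\,v(\delta_D(y))\,T_x.\tag{14}$$
By (11), the smaller of the bounds (13) and (14) is comparable to $J(r)T_xT_y$. This proves (12).

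### The stated form

Put $\alpha=v(\delta_D(x))/v(r)$ and $\beta=v(\delta_D(y))/v(r)$. By (11) and (12),
$$G_D(x,y)\asymp(1\wedge\alpha)(1\wedge\beta)\,J(r)v(r)^4.$$
If $\alpha,\beta\le1$ or $\alpha,\beta\ge1$, then $(1\wedge\alpha)(1\wedge\beta)=1\wedge\alpha\beta$. If $\alpha<1<\beta$, then $\delta_D(y)\le\delta_D(x)+r<2r$. Hence $\beta\le2$, and the two expressions differ by a factor of at most $2$. The remaining case is symmetric. Finally,
$$\alpha\beta=\frac{\phi(r^{-2})}{\sqrt{\phi(\delta_D(x)^{-2})\,\phi(\delta_D(y)^{-2})}},\qquad J(r)v(r)^4=\frac{\phi'(r^{-2})}{r^{d+2}\,\phi(r^{-2})^2}.$$
This proves the theorem. $\blacksquare$
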